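# Algebraic high-energy tails and anomalous cooling of granular gases with random restitution coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high-energy tails for the spatially homogeneous Boltzmann equation of hard spheres whose restitution coefficient $e$ is drawn at random at each collision and can exceed $1$. When $\mathbb E e^2=1$, this is the model of Barrat, Trizac and Fuchs for a vibrated granular layer, whose simulated tails were fitted by stretched exponentials. We prove that steady states exist, and that every nontrivial steady state has an algebraic tail whose exponent is a root of an explicit equation. Outside one critical case, we also solve the Cauchy problem and show that an exact algebraic tail is present at every positive time, even for compactly supported data. If the fluctuations of $e$ are large enough, energy escapes to infinite velocities. The gas then cools according to Haff's law, although collisions lose no energy on average.

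## 1. Introduction

### 1.1. General setting

Two grains with velocities $v,w\in\mathbb R^d$, $d\ge2$, colliding along a unit vector $n$, separate with velocities
$$v'=v-\beta\,(u\cdot n)n,\qquad w'=w+\beta\,(u\cdot n)n,\qquad u=v-w,\quad \beta=\frac{1+e}2. \tag{1.1}$$
Here $e\ge0$ is the restitution coefficient. Momentum is conserved, and
$$|v'|^2+|w'|^2-|v|^2-|w|^2=-\tfrac12(1-e^2)(u\cdot n)^2. \tag{1.2}$$

In a vertically shaken layer, collisions transfer energy from the vertical to the horizontal motion. Seen from above, some collisions therefore have $e>1$. Barrat, Trizac and Fuchs [BTF] modelled this by drawing $e$ independently at each collision from a law $\rho$ with $\mathbb E e^2=1$. The velocity distribution then obeys the Boltzmann equation
$$\partial_tf=Q(f,f),\qquad f_{t=0}=f_0, \tag{1.3}$$
where $Q$ is the hard-sphere collision operator averaged over $\rho$ (see Section 2.1).

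The main question about this model is the shape of its steady states at high velocity. The simulations of [BTF] were fitted by $\exp(-A|v|^B)$, with $B$ depending on $\rho$. One choice of $\rho$ was compatible with $B=1.6$, close to the experimental value of [RM]. The true asymptotics was left undetermined. A later variant [BT], which we do not consider, lets $\rho$ depend on the relative velocity.

For hard spheres with a constant $e<1$, the tails are $\exp(-A|v|)$ in free cooling and $\exp(-A|v|^{3/2})$ under white-noise heating. These laws were derived in [vNE] and established in integral form in [BGP, MM]. Algebraic tails have been regarded as a feature of Maxwell models, in which the collision rate does not depend on the velocities [PT]. The closest rigorous work is of that kind. Carrillo, Cordier and Toscani [CCT] constructed steady states for Maxwell models that are conservative in the mean, and showed that they can have power-like tails. Their proofs use contractive metrics that rely on the constant collision rate.

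For hard spheres with a constant $e<1$, Ben-Naim and Machta [BM] formally obtained algebraic steady states sustained by an inflow of energy from infinite velocities. To our knowledge, neither the existence of steady states nor their tails have been established for the hard-sphere model of [BTF].

### 1.2. Main results and methodology

Throughout the paper, $\rho$ is a probability measure on $[0,\infty)$ with finite moments of all orders, and
$$\mathbb E e^2\le1,\qquad \mathbb P(e>1)>0. \tag{1.4}$$
We call $\rho$ *conservative* if $\mathbb E e^2=1$. In that case the second condition only excludes elastic collisions.

Let $\xi$ be independent of $e$, with density $(d-1)\xi(1-\xi^2)^{(d-3)/2}$ on $(0,1)$. When a particle of unit speed hits a particle at rest, the outgoing speeds are
$$X_1=\sqrt{1-\beta(2-\beta)\xi^2},\qquad X_2=\beta\xi .$$
Set
$$\kappa(s)=\mathbb E\,[X_1^s+X_2^s]. \tag{1.5}$$
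By Lemma 2.3, the equation $\kappa=1$ has two positive roots counted with multiplicity, and they satisfy
$$1<z_-\le2\le z_+<\infty .$$
If $\rho$ is conservative, one root equals $2$. We call the other one $z$.

We say that a probability measure $F$ has a *tail of order $q$ with amplitude $A$* if
$$\lim_{R\to\infty}R^{q}\int_{|v|>R}g\Big(\frac v{|v|}\Big)\,dF(v)=A\,\bar g\qquad\text{for all }g\in C(\mathbb S^{d-1}), \tag{1.6}$$
where $\bar g$ is the mean of $g$ over the sphere. This is the integrated form of $F(v)\sim\mathrm{const}\,|v|^{-d-q}$, and it includes the isotropy of the tail.

**Theorem 1.1 (Steady states).** *Let $\rho$ be conservative.*

1. *For every $\mathcal E>0$ there is a radial probability density $F$ with $Q(F,F)=0$ and $\int|v|^2F\,dv=\mathcal E$.*
2. *Let $F$ be any probability measure with finite first moment such that $Q(F,F)=0$. If $F$ is not a Dirac mass, it has a tail of order $z+1$ with amplitude $A\in(0,\infty)$.*

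This settles the tail problem for the model of [BTF]. No nontrivial steady state has a stretched exponential tail, and the moment of order $q>0$ is finite exactly when $q<z+1$.

For the Cauchy problem we assume $z_-<z_+$, which excludes only conservative laws with $z=2$. We take a probability density $f_0$ such that
$$\int v f_0\,dv=0,\qquad\int|v|^{p_0}f_0\,dv<\infty\quad\text{for some }p_0>2. \tag{1.7}$$
A nonnegative solution of (1.3) is called *regular* if, for some $p\in(z_-,z_+)$, it belongs to
$$C([0,\infty);L^1_p)\cap L^1_{\rm loc}([0,\infty);L^1_{p+1}).$$

**Theorem 1.2 (Instantaneous tails).** *Assume $z_-<z_+$ and (1.7). Then (1.3) has a unique regular solution. It is the limit, as $L\to\infty$, of the solutions with collision rate $\min(|u|,L)$. For every $t>0$, $f_t$ has a tail of order $z_++1$, whose amplitude $A(t)$ is positive and continuous in $t$.*

**Theorem 1.3 (Haff's law).** *Let $f$ be the solution of Theorem 1.2, and let $\mathcal E(t)=\int|v|^2f_t\,dv$. If $z_-=2$, then $\mathcal E$ is constant. If $z_-<2$, then*
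$$\Big(\frac1{\int|v|f_0\,dv}+2t\Big)^{-2}\le\mathcal E(t)\le C\Big(\frac1{\sqrt{\mathcal E(0)}}+t\Big)^{-2},\qquad t\ge0, \tag{1.8}$$
*where $C$ depends only on $d$ and $\rho$. If $\rho$ is conservative and $z<2$, then*
$$\mathcal E'(t)=-3\kappa'(2)A(t)<0,\qquad t>0. \tag{1.9}$$

The $t^{-2}$ law was predicted in [Ha] and proved for constant $e<1$ in [MM]. Theorem 1.3 shows that it can hold with no mean dissipation at all. For a conservative law, the condition $z>2$ reads $\kappa'(2)<0$. This is the nondegeneracy condition of Kahane and Peyrière [KP] for multiplicative cascades. Both signs occur (Appendix A).

The proofs use three tools:

- A two-sided Povzner estimate, in which the exact leading coefficient $\kappa(p)-1$ replaces the upper bounds of [BGP].
- An iteration of the gain term, in the tradition of [PW], which proves that high moments diverge.
- The Mellin transform of the distribution, combined with the theorems of Landau and Wiener–Ikehara. For stochastic fixed point equations, renewal methods go back to [Go, Gu], and analytic continuation is used in [BDMM] to prove that tail constants are positive.

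They are combined as follows.

1. A fast particle collides mostly with slow ones. This leads to the linear cascade and the equation $\kappa=1$ of [BM]; a similar pair of roots governs growth-fragmentations [BBCK]. We prove that the error in this approximation gains one moment (Section 2).
2. Since $X_2$ can exceed $1$, all moments of order above $z_++1$ are infinite. The moment identity then forces the first divergence to occur at a pole, which gives the exact tail (Section 3).
3. For $p<z_-$ the Povzner estimate has the opposite sign to the usual one. It bounds a moment of order above $2$ for approximate steady states, and this gives existence (Section 4).
4. For $z_-<p<z_+$ it has the usual sign. This gives well-posedness, regularity in time and Haff's law (Sections 5 and 6).

We do not prove pointwise asymptotics of the densities, nor uniqueness or stability of the steady states.

### 1.3. Notations

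We write $\psi_p(v)=|v|^p$, $m_p(F)=\int|v|^p\,dF$ and $\hat v=v/|v|$. The space $L^1_p$ has norm $\|h\|_p=\int(1+|v|^p)|h|\,dv$. For a pair of velocities $(v,w)$ we always set
$$a=\max(|v|,|w|),\qquad b=\min(|v|,|w|).$$
If $F$ is a probability measure, $\Phi,\Psi\ge0$ and $\Phi$ is nondecreasing, then
$$\iint\Phi(a)\,dFdF\ge\int\Phi(|v|)\,dF,\qquad\iint\Phi(a)\Psi(b)\,dFdF\le2\int\Phi(|v|)\,dF\int\Psi(|v|)\,dF. \tag{1.10}$$
Positive constants $c,C$ may depend on $d$, $\rho$ and the exponents involved. Other dependences are indicated.

## 2. Preliminaries

### 2.1. The kinetic model

Let $c_d^{-1}=\int_{\mathbb S^{d-1}}|n_1|\,dn$, and set
$$\mathcal A^+\psi(v,w)=c_d\int\!\!\int_{\mathbb S^{d-1}}|u\cdot n|\,\big(\psi(v')+\psi(w')\big)\,dn\,d\rho(e),$$
$$\mathcal A\psi(v,w)=\mathcal A^+\psi(v,w)-|u|\big(\psi(v)+\psi(w)\big).$$
Both expressions are symmetric in $(v,w)$. The symmetric bilinear operators $Q$ and $Q^+$ are defined on measures with finite first moment by
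$$\langle Q(f,g),\psi\rangle=\frac12\iint\mathcal A\psi\,df(v)\,dg(w),\qquad\langle Q^+(f,g),\psi\rangle=\frac12\iint\mathcal A^+\psi\,df(v)\,dg(w),$$
for bounded continuous $\psi$. Thus $Q(f,f)=Q^+(f,f)-\nu_ff$, where $\nu_f(v)=\int|v-w|\,df(w)$.

By truncation, continuous test functions of growth $|v|^p$ are admissible when the moments of order $p+1$ are finite. For fixed $(n,e)$, the linear maps $(v,w)\mapsto v'$ and $(v,w)\mapsto w'$ are onto, so $Q^+$ maps densities to densities.

The variable $\xi$ is the cosine $|\hat u\cdot n|$, and $\mathbb E\xi^2=2/(d+1)$. Hence (1.2) gives
$$\mathcal A\psi_2=-\frac{1-\mathbb Ee^2}{d+1}\,|u|^3\le0. \tag{2.1}$$

For $L\in[1,\infty]$ we set $B_L(r)=\min(r,L)$ and $\mathcal A_L=|u|^{-1}B_L(|u|)\,\mathcal A$. The corresponding collision operator is denoted by $Q_L$.

**Example 2.1 (Bounded fluctuations).** If $\rho$ is conservative and $e^2\le2$, then $z>4$. This covers the uniform laws for $e^2$ on $[0,2]$ and on $[\frac12,\frac32]$, both simulated in [BTF].

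**Example 2.2 (Rare strong rebounds).** Let $e=N$ with probability $N^{-2}$, and $e=0$ otherwise. This law is conservative, and $z<2$ when $N$ is large.

Both claims are proved in Appendix A.

### 2.2. The moment function

**Lemma 2.3.** *The function $\kappa$ is holomorphic on $\operatorname{Re}s>0$, and $\kappa''>0$ on $(0,\infty)$. The equation $\kappa=1$ has exactly two positive roots counted with multiplicity, and $1<z_-\le2\le z_+$. We have $\kappa<1$ on $(z_-,z_+)$, and $\kappa>1$ on $(0,z_-)\cup(z_+,\infty)$.*

*Proof.* Holomorphy and $\kappa''>0$ follow by differentiating (1.5). If $w=0$, then $v'+w'=v$, and $v',w'$ are almost surely not collinear. Hence $\kappa(1)>1$. By (2.1), $\kappa(2)\le1$, with equality exactly in the conservative case. Finally $\mathbb P(X_2>1)>0$ by (1.4), so $\kappa(p)\to\infty$ as $p\to\infty$. Convexity gives the rest. ∎

For a real spherical harmonic $Y$ of degree $\ell$ and $\operatorname{Re}s>0$, let $\psi_{s,Y}(v)=|v|^sY(\hat v)$, with $\psi_{s,Y}(0)=0$.

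**Lemma 2.4.** *There are holomorphic functions $\kappa_\ell$ on $\operatorname{Re}s>0$, with $\kappa_0=\kappa$, such that*
$$\mathcal A\psi_{s,Y}(v,0)=(\kappa_\ell(s)-1)\,|v|^{s+1}Y(\hat v).$$
*Moreover $|\kappa_\ell(s)|<\kappa(\operatorname{Re}s)$, unless $\ell=0$ and $s$ is real.*

*Proof.* The mean of $Y$ over $\{\omega\in\mathbb S^{d-1}:\omega\cdot\hat v=x\}$ is $P_\ell(x)Y(\hat v)$. Here $P_\ell$ is the Gegenbauer polynomial normalized by $P_\ell(1)=1$ (the Chebyshev polynomial if $d=2$), and $|P_\ell|\le1$ on $[-1,1]$. When $w=0$, the law of $(v',w')$ is invariant under the orthogonal maps fixing $v$, and $\widehat{w'}\cdot\hat v=\xi$. The identity therefore holds with
$$\kappa_\ell(s)=\mathbb E\big[X_1^sP_\ell(\widehat{v'}\cdot\hat v)+X_2^sP_\ell(\xi)\big].$$
Recall that $\xi$ has a density. If $\ell\ge1$, then $|P_\ell(\xi)|<1$ almost surely. If $\ell=0$ and $\operatorname{Im}s\ne0$, then the phase of $X_2^s$ is not almost surely constant. In both cases the triangle inequality is strict. ∎

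### 2.3. Two-sided Povzner estimates

The results of this subsection use only the finiteness of the moments of $\rho$. In particular they apply to elastic collisions.

**Lemma 2.5.** *Let $p>0$ and $\theta=\min(p,1)$. Suppose that $\psi(0)=0$ and*
$$|\psi(x)-\psi(y)|\le N(|x|+|y|)^{p-\theta}|x-y|^\theta. \tag{2.2}$$
*Then, for $|w|\le|v|$,*
$$|\mathcal A^+\psi(v,w)-\mathcal A^+\psi(v,0)|+|\mathcal A\psi(v,w)-\mathcal A\psi(v,0)|\le CN|v|^{p+1-\theta}|w|^\theta. \tag{2.3}$$
*Consequently, the remainder $\mathcal R\psi(v,w)=\mathcal A\psi(v,w)-\mathcal A\psi(v,0)-\mathcal A\psi(0,w)$ satisfies, for all $v,w$,*
$$|\mathcal R\psi(v,w)|\le CN\big(|v|^p|w|+|v||w|^p\big). \tag{2.4}$$
*The constant $C$ is locally bounded in $p$.*

*Proof.* Fix $(n,e)$ and replace $w$ by $0$. The factors $|u\cdot n|$ and $|u|$ change by at most $|w|$. The velocities $v'$ and $w'$ change by at most $(1+\beta)|w|$. All velocities involved have norm at most $(1+2\beta)|v|$, and $|\psi(x)|\le N|x|^p$.

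The changes of the integrand and of the loss term are therefore at most
$$CN(1+\beta)^p\big(|v|^p|w|+|v|^{p+1-\theta}|w|^\theta+|v||w|^p\big).$$
The middle term dominates the other two. Integrating in $(n,e)$ gives (2.3). For (2.4), use symmetry and the bound $|\mathcal A\psi(0,w)|\le CN|w|^{p+1}$. ∎

The functions $\psi_{s,Y}$ satisfy (2.2) with $p=\operatorname{Re}s$ and with $N$ locally bounded in $s$. Indeed, use $|\nabla\psi_{s,Y}(x)|\le C|x|^{p-1}$ when $|x-y|\le|x|/2$, and $|\psi_{s,Y}(x)|\le C|x|^p$ otherwise.

**Corollary 2.6.** *For $p\ge1$, uniformly in $L\in[1,\infty]$,*
$$\big|\mathcal A_L\psi_p-(\kappa(p)-1)B_L(a)\,a^p\big|\le C\,B_L(a)\,a^{p-1}b. \tag{2.5}$$

*Proof.* If $b>a/2$, both terms on the left are $O(B_L(a)a^p)$, which suffices. If $b\le a/2$, then $|u|\ge a/2$ and $\big||u|-a\big|\le b$. So (2.3) gives
$$\big||u|^{-1}\mathcal A\psi_p-(\kappa(p)-1)a^p\big|\le Ca^{p-1}b .$$
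Also $|B_L(|u|)-B_L(a)|\le B_L(a)\,b/a$, because $B_L$ is nondecreasing and $B_L(r)/r$ is nonincreasing. These two bounds give (2.5). ∎

## 3. From divergent moments to exact tails

### 3.1. Lower bounds

Let $(f_\tau)$ be a steady state, or a regular solution, with $m_1(f_\tau)\le\Lambda$ on the time interval considered. Set $\omega_\delta(v)=\exp(-\delta(|v|+\Lambda))$. Since $\nu_{f_\tau}\le|v|+\Lambda$, we have the inequality of measures
$$f_\tau\ge\omega_{\tau-s}f_s+\int_s^\tau\omega_{\tau-r}\,Q^+(f_r,f_r)\,dr,\qquad s\le\tau. \tag{3.1}$$
For a regular solution this is Duhamel's formula. For a steady state $F$ it follows from $Q^+(F,F)=\nu_FF$.

For a finite positive measure $\mu$, define $\Gamma_\delta\mu=\delta\,\omega_\delta\,Q^+(\omega_\delta\mu,\omega_\delta\mu)$.

**Lemma 3.1.** *The map $\Gamma_\delta$ is monotone and weakly continuous, and $f_{s+k\delta}\ge\Gamma_\delta^kf_s$. There is $e_1>1$ with the following property. If the support of $\mu$ contains two points at distance $D>0$, then the support of $\Gamma_\delta^k\mu$ contains two points at distance $e_1^kD$.*

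*Proof.* Monotonicity is clear. For bounded continuous $\psi$, the function $\omega_\delta(v)\omega_\delta(w)\mathcal A^+(\omega_\delta\psi)(v,w)$ is bounded and continuous, which gives weak continuity.

By (3.1), $f_r\ge\omega_\delta f_s$ for $r\in[s,s+\delta]$. Inserting this in the integral in (3.1) gives $f_{s+\delta}\ge\Gamma_\delta f_s$, and we iterate.

Choose $e_1>1$ in the support of $\rho$. Let $v\ne w$ lie in the support of $\mu$. The collision with $n=\hat u$ and $e=e_1$ produces two points of the support of $\Gamma_\delta\mu$, and $v'-w'=-e_1u$. ∎

**Proposition 3.2.** *If $f_0$ is not a Dirac mass, then $m_{p+1}(f_t)=\infty$ for all $t>0$ and all $p>z_+$.*

*Proof.* Put $q=z_+$, so that $\kappa(q)=1<\kappa(p)$. Choose $\varepsilon>0$ and then $\lambda>1$ such that
$$(1-\varepsilon)^2(\kappa(p)-\varepsilon)>1,\qquad\lambda^{p-q}(1+\varepsilon)\le\kappa(p)-\varepsilon. \tag{3.2}$$

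*Step 1: lower bounds on shrinking time intervals.* By Markov's inequality, we can choose $K_0$ large and $t_0\in(0,t)$ close to $t$ so that
$$\mu=\mathbf 1_{\{|v|\le K_0\}}\,\omega_{t-t_0}f_{t_0}$$
has mass at least $1-\varepsilon$. By (3.1), $f_\tau\ge\mu$ for $\tau\in[t_0,t]$. Set
$$t_k=t-\frac{t-t_0}{k+1},\qquad\delta_k=t_{k+1}-t_k,\qquad R_k=K\lambda^k,$$
where $K>K_0$ is large. Define
$$g_0=\mathbf 1_{\{|v|\ge R_0\}}\,\omega_{t-t_0}f_{t_0},\qquad g_{k+1}=\frac{2(1-\varepsilon)}{|v|}\,\mathbf 1_{\{|v|\ge R_{k+1}\}}\,Q^+(g_k,\mu).$$

We claim that $f_\tau\ge g_k$ for $\tau\in[t_k,t]$. For $k=0$ this follows from (3.1). Assume it for $k$. The measures $g_k$ and $\mu$ have disjoint supports, so on $[t_k,t]$ we have $f_\tau\ge g_k+\mu$. Hence $Q^+(f_\tau,f_\tau)\ge2Q^+(g_k,\mu)$ there. Since $\inf_k\lambda^k\delta_k>0$, we can take $K$ so large that
$$\int_0^{\delta_k}\omega_r(v)\,dr=\frac{1-\omega_{\delta_k}(v)}{|v|+\Lambda}\ge\frac{1-\varepsilon}{|v|}\qquad\text{for all }k\text{ and all }|v|\ge R_{k+1}.$$
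Then (3.1) on $[\tau-\delta_k,\tau]$ proves the claim for $k+1$.

*Step 2: growth of a weighted moment.* Let
$$\phi_k=(\psi_p-R_k^{p-q}\psi_q)_+,\qquad y_k=\int|v|\,\phi_k\,dg_k .$$
The function $\phi_k$ is positive exactly on $\{|v|>R_k\}$. Let $|v|\ge R_k$ and $|w|\le K_0$. If $K$ is large, (2.3) and (3.2) give
$$\begin{aligned}\mathcal A^+\phi_{k+1}&\ge\mathcal A^+\psi_p-R_{k+1}^{p-q}\,\mathcal A^+\psi_q\\&\ge(\kappa(p)-\varepsilon)|v|^{p+1}-(1+\varepsilon)\lambda^{p-q}R_k^{p-q}|v|^{q+1}\\&\ge(\kappa(p)-\varepsilon)\,|v|\,\phi_k(v).\end{aligned}$$
Therefore
$$y_{k+1}=(1-\varepsilon)\iint\mathcal A^+\phi_{k+1}\,dg_k(v)\,d\mu(w)\ge(1-\varepsilon)^2(\kappa(p)-\varepsilon)\,y_k .$$
Lemma 3.1, applied with $\delta=t_0/k$ and $k\to\infty$, shows that $f_{t_0}$ has unbounded support. Hence $y_0>0$, and $y_k\to\infty$ by (3.2). Step 1 gives $m_{p+1}(f_t)\ge y_k$ for all $k$. ∎

### 3.2. A Tauberian argument

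We use two classical facts about the Laplace transform $\widehat\mu(\zeta)=\int\exp(-\zeta x)\,d\mu(x)$ of a positive measure $\mu$ on $[0,\infty)$.

- *Landau's theorem* [Wi, Chapter II]. If the abscissa of convergence is finite, it is a singular point of $\widehat\mu$.
- *The Wiener–Ikehara theorem* [Ko, Chapter III]. Suppose that $\widehat\mu$ converges for $\operatorname{Re}\zeta>1$, and that $\widehat\mu(\zeta)-\alpha/(\zeta-1)$ extends continuously to $\operatorname{Re}\zeta\ge1$. Then $\exp(-x)\,\mu([0,x])\to\alpha$ as $x\to\infty$.

**Proposition 3.3.** *Let $F$ be a probability measure such that*
$$\sigma=\sup\{p:\ m_{p+1}(F)<\infty\}\in(0,\infty).$$
*Suppose that $H=Q(F,F)$ satisfies $\int|v|^q\,d|H|<\infty$ for all $q\in(0,\sigma+1)$. Then*
$$G(s)=\frac12\iint\mathcal R\psi_s\,dFdF-\langle H,\psi_s\rangle$$
*is holomorphic on $0<\operatorname{Re}s<\sigma+1$, and $G/(1-\kappa)$ has a pole at $\sigma$. In particular $\kappa(\sigma)=1$. If this pole is simple, then $F$ has a tail of order $\sigma+1$ with amplitude*
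$$A=\frac1{\sigma+1}\,\lim_{s\uparrow\sigma}\frac{(\sigma-s)G(s)}{1-\kappa(s)}>0. \tag{3.3}$$

*Proof.* For a real spherical harmonic $Y$ of degree $\ell$, define $G_Y$ like $G$, with $\psi_{s,Y}$ in place of $\psi_s$. By (2.4), $G_Y$ is holomorphic on $0<\operatorname{Re}s<\sigma+1$. Let
$$\mathcal M_Y(s)=\int_{v\ne0}|v|^{s+1}Y(\hat v)\,dF .$$
Test $Q(F,F)=H$ with $\psi_{s,Y}$. Lemma 2.4 gives
$$(1-\kappa_\ell(s))\,\mathcal M_Y(s)=G_Y(s),\qquad0<\operatorname{Re}s<\sigma. \tag{3.4}$$

Take first $Y=1$. The contribution of $|v|<1$ to $\mathcal M_1$ is holomorphic on $\operatorname{Re}s>-1$. The rest is the Laplace transform of a positive measure in the variable $x=\log|v|$. By Landau's theorem, $\mathcal M_1$ is singular at $\sigma$. So the meromorphic function $G/(1-\kappa)$ has a pole there.

Assume that the pole is simple, and let $\alpha$ be the limit in (3.3). Then $\alpha\ne0$, and $\alpha\ge0$ because $\mathcal M_1\ge0$ on $(0,\sigma)$. Since $\kappa(\sigma)=1$, Lemma 2.4 shows that $1-\kappa_\ell$ has no zero on the line $\operatorname{Re}s=\sigma$, apart from $s=\sigma$ when $\ell=0$. By (3.4), the functions $\mathcal M_1(s)-\alpha/(\sigma-s)$ and $\mathcal M_Y(s)$, $\ell\ge1$, extend continuously to this line.

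Let $g=1$, or $g=1+Y/\|Y\|_\infty$ with $\ell\ge1$. Apply the Wiener–Ikehara theorem to the image under $x=\log|v|$ of the positive measure $\mathbf 1_{\{|v|\ge1\}}|v|^{\sigma+2}g(\hat v)F$, with $\zeta=\sigma+1-s$. It gives
$$U_g(R):=\int_{1\le|v|\le R}|v|^{\sigma+2}g(\hat v)\,dF=\alpha\bar g\,R+o(R).$$
By linearity and the density of spherical harmonics, this holds for every continuous $g$. An integration by parts finally gives
$$\int_{|v|>R}g(\hat v)\,dF=\int_{(R,\infty)}r^{-\sigma-2}\,dU_g(r)=\frac{\alpha\bar g+o(1)}{\sigma+1}\,R^{-\sigma-1}.\qquad∎$$

## 4. Steady states

In this section $\rho$ is conservative, so that $\mathcal A\psi_2\equiv0$.

### 4.1. Existence

We approximate the model by one whose restitution law depends on the relative speed, and we use Povzner estimates that are uniform in this dependence, as in [AL]. The fixed point argument on a set of bounded moments is of the type used in [GPV].

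*Proof of Theorem 1.1 (1).* Dilations preserve steady states, so we may take $\mathcal E=1$. Let $\mathcal A^{\rm el}_L$ denote $\mathcal A_L$ for $e\equiv1$. Its moment function
$$\kappa_{\rm el}(p)=\mathbb E[(1-\xi^2)^{p/2}+\xi^p]$$
is larger than $1$ for $p<2$ and smaller than $1$ for $p>2$. Let $\chi_K:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,K]$ and to $0$ on $[2K,\infty)$. Set
$$\mathcal A_{K,L}=\chi_K(|u|)\,\mathcal A_L+(1-\chi_K(|u|))\,\mathcal A_L^{\rm el},$$
and let $Q_{K,L}$ be the corresponding collision operator. We still have $\mathcal A_{K,L}\psi_2\equiv0$.

*Step 1: fixed $K$ and $L<\infty$.* On the support of $\chi_K(|u|)$ we have $a^4\le a^3(b+2K)$. Apply (2.5) to both laws and use $\kappa_{\rm el}(4)<1$. This gives
$$\mathcal A_{K,L}\psi_4\le B_L(a)\big(-ca^4+C_Ka^3(1+b)\big),$$
with constants independent of $L$. Let $F$ be a probability measure with $m_2=1$ and $m_4<\infty$. By (1.10),
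$$\langle Q_{K,L}(F,F),\psi_4\rangle\le-\frac c2\int B_L(|v|)|v|^4\,dF+2C_K\int B_L(|v|)|v|^3\,dF\le\frac c4\,(M_K-m_4(F)),$$
for some $M_K\ge1$ independent of $L$. In the last step we absorbed the cubic term for large $|v|$ and used $B_L(r)\ge1$ for $r\ge1$.

The set of radial probability measures with $m_2=1$ and $m_4\le M_K$ is nonempty, convex and weakly compact. Take $0<\varepsilon\le\min(1/L,4/c)$. The map
$$F\mapsto F+\varepsilon\,Q_{K,L}(F,F)$$
sends this set into itself. Indeed, it preserves positivity because the loss rate is at most $L$. It preserves mass, energy and radial symmetry, and the last inequality shows that it preserves the bound on $m_4$. The map is weakly continuous, since $\mathcal A_{K,L}\psi$ is bounded and continuous whenever $\psi$ is. By the Schauder–Tychonoff theorem it has a fixed point, which is a zero of $Q_{K,L}$.

*Step 2: $L\to\infty$.* For bounded continuous $\psi$, we have $|\mathcal A_{K,L}\psi|\le C\|\psi\|_\infty|u|$, and $\mathcal A_{K,L}\psi=\mathcal A_{K,\infty}\psi$ when $|u|\le L$. A weak limit point $F_K$ of the fixed points is therefore radial and satisfies
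$$m_2(F_K)=1,\qquad m_4(F_K)\le M_K,\qquad Q_{K,\infty}(F_K,F_K)=0 .$$

*Step 3: $K\to\infty$.* Fix $p\in(1,z_-)$. Both $\kappa(p)$ and $\kappa_{\rm el}(p)$ exceed $1$. So (2.5) gives
$$\mathcal A_{K,\infty}\psi_p\ge c\,a^{p+1}-C\,a^pb,$$
uniformly in $K$. The test function $\psi_p$ is admissible because $m_4(F_K)<\infty$. Using (1.10), we obtain
$$m_{p+1}(F_K)\le C\,m_p(F_K)\,m_1(F_K)\le C .$$
Since $p+1>2$, a weak limit point $F$ has $m_2(F)=1$. As in Step 2, $Q(F,F)=0$.

*Step 4: absolute continuity.* As $F$ is not a Dirac mass, $\nu_F>0$ and $F=Q^+(F,F)/\nu_F$. For fixed $e$ and $v\ne w$, the law of $v'$ has a density on the sphere of centre $(1-\frac\beta2)v+\frac\beta2w$ and radius $\frac\beta2|u|$. The same holds for $w'$, with $v$ and $w$ exchanged.

Hence $F$ has no atoms, and these centres are nonzero for almost every $(v,w)$. For such pairs, $|v'|$ and $|w'|$ have absolutely continuous laws. So the law of $|v|$ under $F$ is absolutely continuous. Being radial, $F$ has a density. ∎

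### 4.2. High-energy tails

*Proof of Theorem 1.1 (2).* We first show that $F$ has a finite moment of some order above $1$. Choose $p\in(0,1)$ so small that
$$\mathbb E\big[\min(X_1,1)^p+\min(X_2,1)^p\big]\ge\tfrac32 .$$
Let $\psi(v)=\min(|v|,R)^p$. This function is bounded and satisfies (2.2) with $N=1$. Since $\psi(xv)\ge\min(x,1)^p\psi(v)$ for $x\ge0$, we have $\mathcal A\psi(v,0)\ge\frac12|v|\psi(v)$. By (2.3),
$$\mathcal A\psi(v,w)\ge\tfrac12\,a\min(a,R)^p-C\,a\,b^p .$$
Integrate against $F\otimes F$, use (1.10), and let $R\to\infty$. We get $m_{p+1}(F)\le Cm_1(F)m_p(F)<\infty$.

Together with Proposition 3.2, this shows that the number $\sigma$ of Proposition 3.3 lies in $(0,z_+]$. That proposition applies with $H=0$. So $\sigma\in\{2,z\}$, and $G/(1-\kappa)$ has a pole at $\sigma$. In particular $\sigma>1$, so $G$ is holomorphic near $2$. Moreover $G(2)=0$, because $\mathcal R\psi_2\equiv0$.

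If $z\ne2$, both zeros of $1-\kappa$ are simple. The singularity of $G/(1-\kappa)$ at $2$ is then removable, so $\sigma=z$ and the pole is simple.

If $z=2$, then $\sigma=2$ is a zero of $1-\kappa$ of order exactly two, since $\kappa''>0$. As $G(2)=0$, the pole is again simple.

In both cases Proposition 3.3 gives a tail of order $z+1$ with positive amplitude. ∎

## 5. The Cauchy problem and the formation of tails

From now on, $I=(z_-,z_+)$ is nonempty. Uniformly in $L$ we have
$$\|Q_L(g,h)\|_p\le C\big(\|g\|_{p+1}\|h\|_0+\|g\|_0\|h\|_{p+1}\big),\qquad p\ge0. \tag{5.1}$$

### 5.1. Well-posedness

The next lemma is a weighted $L^1$ estimate of a type familiar for elastic collisions [MW]. Here the exponent must lie in $I$. We write
$$D_{L,p}(h)=\int B_L(|v|)\,|v|^p\,|h|\,dv .$$

**Lemma 5.1.** *Let $p\in I$, $L\in[1,\infty]$, and let $J$ be a compact interval. Let $(g_t)_{t\in J}$ be probability densities, $h\in W^{1,1}(J;L^1_p)$ and $S\in L^1(J;L^1_p)$. Assume that $D_{L,p}(g)$ and $D_{L,p}(h)$ are integrable on $J$, and that*
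$$\partial_th=2Q_L(g,h)+S .$$
*Then, for almost every $t\in J$ and with constants independent of $L$,*
$$\frac d{dt}\|h\|_p+c\,D_{L,p}(h)\le C\big(1+D_{L,p}(g)\big)\|h\|_p+\|S\|_p. \tag{5.2}$$

*Proof.* Let $\varpi=1+\psi_p$ and multiply the equation by $\varpi\operatorname{sign}h$. We keep the sign of the loss term proportional to $h(v)$, and bound all other terms in absolute value. This gives
$$\frac d{dt}\|h\|_p\le\iint\big[\mathcal A_L\psi_p+2B_L(|u|)\varpi(w)\big]\,|h(v)|\,g(w)\,dv\,dw+\|S\|_p .$$
Use (2.5) with $\kappa(p)<1$, separately for $|w|\le|v|$ and for $|w|>|v|$. We get
$$\mathcal A_L\psi_p\le-cB_L(|v|)|v|^p+C|v|^p|w|+CB_L(|w|)|w|^p .$$
Moreover $B_L(|u|)\le|v|+B_L(|w|)$, and $|w|\le\varpi(w)\le2+B_L(|w|)|w|^p$. So the bracket is at most
$$-cB_L(|v|)|v|^p+C\varpi(v)\big(1+B_L(|w|)|w|^p\big),$$
which proves (5.2). ∎

**Proposition 5.2.** *Under (1.7), equation (1.3) has a unique regular solution, and it is the limit of the solutions for $Q_L$. It conserves mass and momentum, and $\mathcal E(t)\le\mathcal E(0)$. For all $p\in I$ with $p\le p_0$ and all $T>0$,*
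$$\sup_{t\le T}m_p(f_t)+\int_0^Tm_{p+1}(f_t)\,dt<\infty. \tag{5.3}$$

*Proof.* For $L<\infty$, the bilinear operator $Q_L$ is bounded on $L^1_{p_0}$ and has a bounded loss rate. The usual iteration gives a global nonnegative solution $f^L$. It conserves mass and momentum, and its energy is nonincreasing by (2.1). In particular $m_1(f^L_t)\le\sqrt{\mathcal E(0)}$.

Let $p\in I$ with $p\le p_0$. By (2.5) and (1.10),
$$\frac d{dt}m_p(f^L)\le-cD_{L,p}(f^L)+Cm_1(f^L)\,D_{L,p-1}(f^L)\le-\frac c2D_{L,p}(f^L)+C',$$
where $C'$ depends on $\mathcal E(0)$ but not on $L$. Hence
$$\sup_{L}\Big(\sup_{t\le T}m_p(f^L_t)+\int_0^TD_{L,p}(f^L_t)\,dt\Big)<\infty. \tag{5.4}$$

Now fix $p<p'$ in $I$ with $p'\le p_0$, and let $2\le L<L'$. The difference $h=f^{L'}-f^L$ satisfies the equation of Lemma 5.1 with
$$g=\tfrac12(f^L+f^{L'}),\qquad S=(Q_{L'}-Q_L)(f^{L'},f^{L'}).$$
The two rates differ by at most $2B_{L'}(a)\mathbf 1_{\{a>L/2\}}$. Therefore
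$$\|S\|_p\le CL^{p-p'}D_{L',p'}(f^{L'}).$$
By (5.2), (5.4) and Gronwall's lemma, $(f^L)$ is a Cauchy family in $C([0,T];L^1_p)$.

Since $p>1$, we can pass to the limit in the equation in $L^1$. Fatou's lemma gives (5.3) and the energy bound. So the limit is a regular solution.

Finally, two regular solutions belong to a common class, the one with the smaller exponent. Lemma 5.1 with $L=\infty$ and $S=0$ shows that they coincide. ∎

### 5.2. Regularity in time

To apply Proposition 3.3 at each fixed time, we need moments of $\dot f=\partial_tf$.

**Proposition 5.3.** *The regular solution belongs to $C^1((0,\infty);L^1_{p+1})$ for every $p\in I$.*

*Proof.* Local spaces in this proof refer to the open interval $(0,\infty)$. By (5.1), $f\in C^1([0,\infty);L^1)$.

*Step 1: moments of $f$.* Suppose that $f\in L^1_{\rm loc}L^1_{q+1}$ for some $q\in I$. For almost every $t_0$, the density $f_{t_0}$ satisfies (1.7) with $p_0=q+1$. By uniqueness, (5.3) holds from time $t_0$ on, for every $p\in I$ with $p\le q+1$. After finitely many repetitions we obtain
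$$f\in L^\infty_{\rm loc}L^1_p\cap L^1_{\rm loc}L^1_{p+1}\qquad\text{for all }p\in I .$$
Fix $p\in I$. By (5.1), $\dot f\in L^1_{\rm loc}L^1_p$.

*Step 2: the first derivative.* The quotient $h^\varepsilon_t=(f_{t+\varepsilon}-f_t)/\varepsilon$ solves
$$\partial_th^\varepsilon=2Q(g,h^\varepsilon),\qquad g_t=\tfrac12(f_{t+\varepsilon}+f_t).$$
It is bounded in $L^1_{\rm loc}L^1_p$, uniformly in small $\varepsilon$. Given $0<t_1<t_2$, there is thus a time in $[t_1/2,t_1]$ at which $\|h^\varepsilon\|_p$ is bounded independently of $\varepsilon$. Starting (5.2) at that time, we get
$$\sup_{[t_1,t_2]}\|h^\varepsilon\|_p+\int_{t_1}^{t_2}\|h^\varepsilon\|_{p+1}\,dt\le C, \tag{5.5}$$
with $C$ independent of $\varepsilon$. By Fatou's lemma, $\dot f\in L^1_{\rm loc}L^1_{p+1}$. So $f\in W^{1,1}_{\rm loc}L^1_{p+1}$. The product rule and (5.1) then give $\dot f\in W^{1,1}_{\rm loc}L^1_p$, with $\ddot f=2Q(f,\dot f)$.

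*Step 3: the second derivative.* The quotient $k^\varepsilon_t=(\dot f_{t+\varepsilon}-\dot f_t)/\varepsilon$ is bounded in $L^1_{\rm loc}L^1_p$ and solves
$$\partial_tk^\varepsilon=2Q(f_{t+\varepsilon},k^\varepsilon)+2Q(h^\varepsilon,\dot f_t).$$
The last term is bounded in $L^1_{\rm loc}L^1_p$, by (5.1), (5.5) and Step 2. The argument of Step 2 now bounds $k^\varepsilon$ in $L^1_{\rm loc}L^1_{p+1}$. Hence $\ddot f\in L^1_{\rm loc}L^1_{p+1}$, and $\dot f$ is continuous with values in $L^1_{p+1}$. ∎

### 5.3. Proof of Theorem 1.2

Existence, uniqueness and the approximation property are contained in Proposition 5.2.

Fix $t>0$. By Propositions 3.2 and 5.3, the measure $F=f_t$ satisfies the assumptions of Proposition 3.3 with $\sigma=z_+$ and $H=\dot f_t$. Since $z_-<z_+$, we have $\kappa'(z_+)>0$, so the pole at $z_+$ is simple. Hence $f_t$ has a tail of order $z_++1$, with amplitude
$$A(t)=\frac1{(z_++1)\,\kappa'(z_+)}\Big(\frac12\iint\mathcal R\psi_{z_+}\,f_t(v)f_t(w)\,dv\,dw-\frac d{dt}m_{z_+}(f_t)\Big)>0. \tag{5.6}$$
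This expression is continuous in $t$, by (2.4) and Proposition 5.3. ∎

## 6. Free cooling: Haff's law

### 6.1. The energy balance and the lower bound

Suppose first that $z_+>2$. Then (5.3) holds for some $p>2$, so $\psi_2$ is an admissible test function. By (2.1),
$$\mathcal E'(t)=-\frac{1-\mathbb Ee^2}{2(d+1)}\iint|u|^3f_t(v)f_t(w)\,dv\,dw .$$
If $z_-=2$, the law $\rho$ is conservative and $\mathcal E$ is constant.

Suppose next that $z_+=2$. Then $\rho$ is conservative and $z<2$. Since $\mathcal R\psi_2\equiv0$, formula (5.6) is exactly (1.9).

Together with $\mathcal E(t)\le\mathcal E(0)$, these identities show that $\mathcal E$ is nonincreasing in all cases.

For the lower bound in (1.8), conservation of momentum gives $|v'|+|w'|\ge|v+w|\ge a-b$. So
$$\mathcal A\psi_1\ge-2|u|\,b\ge-4|v||w|,\qquad\text{and hence}\qquad\frac d{dt}m_1\ge-2m_1^2 .$$
Integrating and using $\mathcal E\ge m_1^2$ gives the lower bound.

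### 6.2. The upper bound

In the conservative case there is no dissipation term to exploit. We use a modified energy instead.

**Lemma 6.1.** *Assume $z_-<2$, and fix $p\in(z_-,2)$. There are $K\ge1$ and $C_1$ such that every solution of Theorem 1.2 with $\mathcal E(0)\le1$ satisfies*
$$\int_0^\infty D(t)\,dt\le C_1,\qquad D(t)=\int_{|v|>K}|v|^{p+1}f_t\,dv .$$

*Proof.* Let $\phi=\min(\psi_2,K^{2-p}\psi_p)$. It is an admissible test function by (5.3).

If $a\le K$, then $\phi=\psi_2$ at $v$ and $w$, while $\phi\le\psi_2$ everywhere. So $\mathcal A\phi\le\mathcal A\psi_2\le0$.

If $a>K$, then $\phi=K^{2-p}\psi_p$ at the faster of the two velocities, while $0\le\phi\le K^{2-p}\psi_p$ everywhere. Using (2.5) and $\kappa(p)<1$, we get
$$\mathcal A\phi\le K^{2-p}\big(\mathcal A\psi_p+|u|\,b^p\big)\le K^{2-p}\big(-ca^{p+1}+Ca^pb\big).$$

Since $m_1(f_t)\le1$, (1.10) yields
$$\frac d{dt}\int\phi f_t\,dv\le K^{2-p}\Big(-\frac c2+\frac CK\Big)D(t).$$
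Take $K=\max(1,4C/c)$ and integrate in time, using $0\le\int\phi f_t\,dv\le1$. ∎

**Lemma 6.2.** *Assume $z_-<2$. There is $T\ge1$, depending only on $d$ and $\rho$, such that $\mathcal E(0)\le1$ implies $\mathcal E(T)\le\frac14$.*

*Proof.* Otherwise there are solutions $f^j$, $j\ge2$, whose energies stay in $(\frac14,1]$ on $[0,j]$. Let $D^j$ be the corresponding functions of Lemma 6.1. There are times $t_j\in[0,j-1]$ such that
$$D^j(t_j)+D^j(t_j+1)\le\frac{2C_1}{j-1}\longrightarrow0. \tag{6.1}$$
Along a subsequence, $f^j_{t_j}$ converges weakly to a probability measure $\mu$. Since $p+1>2$, (6.1) shows that $\mu$ has mean zero and energy at least $\frac14$. So $\mu$ is not a Dirac mass.

Apply Lemma 3.1 with $\Lambda=1$. For $k$ large, the support of $\Gamma_{1/k}^k\mu$ has diameter larger than $2K$, so this measure charges the open set $\{|v|>K\}$. By weak continuity,
$$\liminf_{j\to\infty}\int_{|v|>K}f^j_{t_j+1}\,dv\ge\big(\Gamma^k_{1/k}\mu\big)(\{|v|>K\})>0 .$$
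This contradicts (6.1). ∎

*End of the proof of Theorem 1.3.* For $s\ge0$ and $\lambda>0$, the function $\lambda^df_{s+t/\lambda}(\lambda v)$ is again a regular solution. Its initial datum satisfies (1.7), by Proposition 5.3. Lemma 6.2 therefore shows that
$$\mathcal E(s)\le\lambda^2\quad\Longrightarrow\quad\mathcal E(s+T/\lambda)\le\lambda^2/4 .$$
By induction, $\mathcal E(s_k)\le4^{-k}\mathcal E(0)$ at the times $s_k=T(2^k-1)/\sqrt{\mathcal E(0)}$. As $\mathcal E$ is nonincreasing, we conclude that
$$\mathcal E(t)\le4\big(\mathcal E(0)^{-1/2}+t/T\big)^{-2}.$$
This is the upper bound in (1.8). ∎

**Remark 6.3.** The restriction to regular solutions cannot be dropped from Theorems 1.2 and 1.3. Let $\rho$ be conservative with $z<2$, and let $F$ be a radial steady density from Theorem 1.1. It satisfies (1.7), because $z+1>2$. The constant function $f_t=F$ solves (1.3), but it is not regular, since $m_{p+1}(F)=\infty$ for $p\in I$. The regular solution with the same initial datum cools according to (1.8).

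**Remark 6.4.** Let $\mathbb Ee^2<1$. A self-similar cooling solution with a density, zero mean and a finite third moment is regular, because $2\in I$. By Theorem 1.2, its profile has a tail of order $z_++1$. So the exponential tail of the homogeneous cooling state is destroyed by any positive probability of collisions with $e>1$.

## Appendix A: The roots for the examples

**Example 2.1.** Let $\rho$ be conservative, so that $\mathbb E\beta^2=\mathbb E\beta$. Expanding the fourth powers gives
$$X_1^4+X_2^4=1-2\beta(2-\beta)\xi^2+\Big(2\beta^2+\frac{(1-e^2)^2}8\Big)\xi^4 .$$
We have $\mathbb E\xi^2=\frac2{d+1}$ and $\mathbb E\xi^4=\frac8{(d+1)(d+3)}$. Therefore
$$\kappa(4)-1=\frac{\operatorname{Var}(e^2)-2(d-1)(1+\mathbb Ee)}{(d+1)(d+3)} .$$
Thus $z>4$ exactly when $\operatorname{Var}(e^2)<2(d-1)(1+\mathbb Ee)$. This holds if $e^2\le2$, since then $\operatorname{Var}(e^2)\le1$.

As a numerical illustration, take $d=2$ and $e^2$ uniform on $[0,2]$. Then $\kappa(14)\approx0.97$ and $\kappa(16)\approx1.17$, which places $z$ between $14$ and $16$. A power this steep is hard to distinguish from a stretched exponential over the range of a simulation.

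**Example 2.2.** We have
$$\kappa'(2)=\mathbb E[X_1^2\log X_1+X_2^2\log X_2],$$
and $x^2\log x\ge-1$ for $x>0$. On the event $\{e=N,\ \xi\ge\frac12\}$ we have $X_2\ge N/4$. So, for $N\ge4$,
$$\kappa'(2)\ge-2+\frac1{16}\,\mathbb P\big(\xi\ge\tfrac12\big)\log\frac N4 .$$
This is positive for large $N$, and then $z<2$.
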